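# Sharp thresholds for the fluctuations of the largest eigenvalue of $G(n,p)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\lambda$ be the largest adjacency eigenvalue of $G(n,p)$, and write $(np)^2=\gamma\log n/\log\log n$. We prove that the Füredi–Komlós central limit theorem for $\lambda$ has a sharp threshold at $\gamma=2$ when $\lambda$ is centred at its median, and at $\gamma=3$ when it is centred at its mean. The formula $\operatorname{Var}\lambda\sim2p(1-p)$ has a sharp threshold at $\gamma=4$. The central limit theorem was previously known for $np\ge C\log^4n$. We also determine $\lambda$ up to an additive constant simultaneously for all $p$. It follows that $\sup_{p\in[0,1]}|\lambda_p-\mathbb E\lambda_p|$ has sub-Gaussian tails along the random graph process, which answers a question of Lugosi, Mendelson and Zhivotovskiy.

## 1. Introduction

Let $(U_{ij})_{i<j\le n}$ be independent and uniform on $[0,1]$, and let $G=G(n,p)$ contain the edge $ij$ when $U_{ij}<p$. Write $A$ for its adjacency matrix, $\lambda$ for its largest eigenvalue, $D_x$ for the degrees, $\bar d$ for the average degree and $\Delta$ for the maximum degree. We add a subscript $p$ when $p$ varies. Put
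$$d=np,\qquad \sigma=\sqrt{2p(1-p)},\qquad \gamma_n=\frac{d^2\log\log n}{\log n}.$$

### Previous results

**Location.** Krivelevich and Sudakov [KS] proved that $\lambda=(1+o(1))\max\{np,\sqrt\Delta\}$. They asked for the limit law of $\lambda$, and for an error term precise enough to locate $\mathbb E\lambda$ within a constant. The eigenvalues created by vertices of large degree have since been described in detail by Alt, Ducatez and Knowles [ADK] for $(\log\log n)^{4+\varepsilon}\le np\lesssim\log n$, and by Hiesmayr and McKenzie [HM] in a range that includes constant $np$.

**Gaussian fluctuations.** Füredi and Komlós [FK] proved that $(\lambda-\mathbb E\lambda)/\sigma$ is asymptotically standard normal for fixed $p$. This was extended to $np\ge n^{\delta}$ by Janson [J], to $np\ge(\log n)^C$ by Erdős, Knowles, Yau and Yin [EKYY], and to $np(1-p)\ge C\log^4n$ by Diaconu [D]. Diaconu records the conjecture, attributed to [EKYY], that it holds whenever $np\gg\log n$.

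**Variance.** Lugosi, Mendelson and Zhivotovskiy [LMZ] proved $\operatorname{Var}\lambda=O(p)$ for $np\ge C\log^3n$ and asked what happens for smaller $p$. Lei [L] reached $np\ge C\log n$.

**Uniform concentration.** In [LMZ] it is shown that $\mathbb E\sup_p|\lambda_p-\mathbb E\lambda_p|$ is $O(1)$ when the supremum is over $p\ge64\log n/n$, and $O(\sqrt{\log\log n})$ when it is over $[0,1]$. Whether the restriction on $p$ is necessary was left open.

### New results

**Theorem 1.** Suppose that $np\ge n^{-o(1)}$, $n(1-p)\to\infty$ and $\gamma_n\to\gamma\in[0,\infty]$. Let $M$ be a median of $\lambda$ and let $Z$ be standard normal.

**(a)** If $\gamma>2$, then $\lambda=\bar d+a_n+O_{\mathbb P}(n^{-1/2})$ for a deterministic $a_n$, and $(\lambda-M)/\sigma\Rightarrow Z$.

**(b)** If $\gamma<2$ and $np\ge\log\log n$, then there is no deterministic $b_n$ for which $(\lambda-b_n)/\sigma$ is tight.

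**(c)** Fix $r>0$. If $\gamma>r+2$, then $\mathbb E|\lambda-M|^r\sim\sigma^r\,\mathbb E|Z|^r$. For every $\gamma<\infty$,
$$\mathbb E|\lambda-M|^r=n^{-\frac12\min\{r,\,(\gamma-2)_+\}+o(1)}.$$
Moreover, $\operatorname{Var}\lambda\sim2p(1-p)$ if $\gamma>4$, whereas $\operatorname{Var}\lambda=n^{-(\gamma-2)_+/2+o(1)}\gg p$ if $\gamma<4$.

**(d)** If $\gamma>3$, then $(\lambda-\mathbb E\lambda)/\sigma\Rightarrow Z$. If $2<\gamma<3$, then $(\lambda-\mathbb E\lambda)/\sigma\to-\infty$ in probability.

So the conjecture in [D] is true, and the actual threshold lies far below the connectivity threshold. The theorem does not decide the limit laws at the boundary values of $\gamma$. Part (b) is in line with the finer results of [ADK]; we include a direct proof to establish sharpness.

**Theorem 2.** For every $K$ there is $C$ such that, for all $n\ge2$, with probability at least $1-n^{-K}$,
$$0\le\lambda_p-\max\{\bar d_p,\sqrt{\Delta_p}\}\le C\qquad\text{for all }p\in[0,1].$$

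**Theorem 3.** There are absolute constants $C,c>0$ such that, for all $n\ge2$ and $t>0$,
$$\mathbb P\Big(\sup_{p\in[0,1]}|\lambda_p-\mathbb E\lambda_p|>t\Big)\le Ce^{-ct^2}.$$
Moreover, $\big|\mathbb E\lambda_p-\max\{np,\sqrt{\kappa(p)}\}\big|\le C$ for all $p$, where $\kappa(p)$ is the largest integer $m\ge0$ with $n\,\mathbb P(\mathrm{Bin}(n-1,p)\ge m)\ge1$.

### Method

We start from the approach of Hazra, Kriukov and Mandjes [HKM] to dense dynamic random graphs, which builds on [EKYY]. Let $\mathbf 1$ be the all-ones vector, and set
$$\mathbf e=\mathbf 1/\sqrt n,\qquad H=A-\mathbb EA,\qquad \mu=\lambda+p,\qquad m_k=\langle\mathbf e,H^k\mathbf e\rangle .$$
Since $A+pI=H+d\,\mathbf e\mathbf e^{\mathsf T}$, a top eigenvector $v$ satisfies $(\mu-H)v=d\langle\mathbf e,v\rangle\mathbf e$. If $\mu>\|H\|$, this gives
$$v\ \propto\ \sum_{k\ge0}\mu^{-k}H^k\mathbf 1,\qquad \mu=d\sum_{k\ge0}\mu^{-k}m_k.\tag{1}$$
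In [HKM] this series reduces $\lambda$ to the edge count. The reduction is made uniform in time by a grid finer than the spacing of the jumps. We use both ideas.

The bounds in [EKYY, HKM] lose a factor $(\log n)^{Ck}$ in the $k$th term, which is too much at our densities. Lemma 6 removes this loss for all $k$ on the event $\|H\|\le(1-\varepsilon)d$. Its proof is a leave-one-out argument, in the spirit of [AFWZ, L], run as an induction on the size of the matrix. We then pass from delocalization to concentration as in [LMZ], but for a constrained version of $\lambda-\bar d$ that is insensitive to rare large degrees. The separation of high-degree vertices in Section 4 follows [KS, BBK].

## 2. Preliminaries

We write $\|\cdot\|$ for Euclidean and operator norms, and $\|\cdot\|_q$ for the $L^q$ norm of a random variable. For $f\in\mathbb R^n$ put $|f|_s=(n^{-1}\sum_i|f_i|^s)^{1/s}$. The principal submatrix of $H$ on a set $S$ is $H_S$, and $N(x)$ is the set of neighbours of $x$.

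A statement holds *with very high probability* (w.v.h.p.) if, for every $K$, it holds with probability at least $1-n^{-K}$ for $n\ge n_0(K)$, uniformly in $p$ in the stated range. Constants in the statement may depend on $K$. We assume throughout that $n$ is large. In Theorems 2 and 3, small $n$ is absorbed into $C$.

We use the inequalities of Bernstein, Rosenthal and Dvoretzky–Kiefer–Wolfowitz, and the Chernoff bound $\mathbb P(X\ge t)\le(e\,\mathbb EX/t)^t$ for binomial $X$ and $t>0$. We also use three published results.

**(T1)** [AKV] There are absolute constants such that $\mathbb P(|\lambda-\mathbb E\lambda|>t)\le Ce^{-ct^2}$ for all $n,p,t$.

**(T2)** [LLV, Theorem 1.1] Let $d\ge1$ and $K\ge1$. With probability at least $1-n^{-K}$ the following holds. Choose any set of at most $10n/d$ vertices and delete any edges incident to it. If the resulting graph has adjacency matrix $A'$ and maximum degree $d'$, then $\|A'-\mathbb EA\|\le C_K(\sqrt d+\sqrt{d'})$.

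**(T3)** [BBLM; BLM, Theorems 15.5 and 15.7] Let $F$ be a function of independent variables. Let $F^{(i)}$ be obtained by resampling the $i$th variable, and let $\mathbb E'$ denote expectation over the resampling. Put $V=\sum_i\mathbb E'(F-F^{(i)})^2$ and $V_+=\sum_i\mathbb E'(F-F^{(i)})_+^2$. For $q\ge2$ we have $\|F-\mathbb EF\|_q\le C_q\|V^{1/2}\|_q$. If $F-F^{(i)}\le b$ for all $i$ and a constant $b$, then also $\|F-\mathbb EF\|_q\le C_q(\|V_+^{1/2}\|_q+b)$.

### Degrees

By Bernstein's inequality, w.v.h.p.
$$|\bar d-d|\le n^{-1/3}(1+d).\tag{2}$$
By the Chernoff bound and (T2) with no edges deleted, for each fixed $\delta>0$, w.v.h.p.
$$\Delta\le\delta d^2\ \text{ and }\ \|H\|\le d/2\quad\text{if }d\ge\sqrt{\log n};\qquad\quad \|H\|\le C\sqrt d\quad\text{if }d\ge\log n.\tag{3}$$

**Lemma 4.** Let $\pi_m=\mathbb P(\mathrm{Bin}(n-1,p)\ge m)$. For integers $m\ge1$,
$$\mathbb P(\Delta\ge m)\le n\pi_m,\qquad \mathbb P(\Delta<m)\le e^{-n\pi_m/(4m)},\qquad \pi_m\le\frac dm\,\pi_{m-1}.$$
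If also $m<n$ and $p\le1/2$, then $\pi_m\ge(d/2m)^me^{-2d}$.

*Proof.* The first inequality is a union bound.

For the second, fix a set $S$ of $\lceil n/2m\rceil$ vertices and let $x\in S$. Given $D_x\ge m$, a random set of $m$ neighbours of $x$ meets $S$ with probability at most $m(|S|-1)/(n-1)\le1/2$. So $x$ has at least $m$ neighbours outside $S$ with probability at least $\pi_m/2$. These events are independent over $x\in S$.

For the third, $m\pi_m\le\mathbb E[D_x;D_x\ge m]=(n-1)p\,\mathbb P(\mathrm{Bin}(n-2,p)\ge m-1)\le d\pi_{m-1}$. The last follows from $\binom{n-1}m\ge(\frac{n-1}m)^m$ and $(1-p)^n\ge e^{-2d}$. ∎

For $0<d\le\sqrt{\log n}$ define
$$L=\log\frac{\log n}{d}\ \ge\ \tfrac12\log\log n,\qquad \ell=\frac{\log n}{L}.$$
Then $d/\ell=Le^{-L}\to0$. For fixed $s\in\mathbb N$ and $x>0$, the Chernoff bound gives, uniformly in $d$,
$$\mathbb P(\mathrm{Bin}(sn,p)\ge x\ell)\le n^{-x+o(1)}.\tag{4}$$
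If $m=\lfloor\ell/2\rfloor\ge1$, then $\pi_m\ge n^{-1/2}e^{-2d}$ by Lemma 4. Hence Lemma 4 and (4) show that w.v.h.p.
$$\ell/2-1\le\Delta\le C\ell.\tag{5}$$
They also show that, if $\ell\to\infty$,
$$\pi_m=n^{-x+o(1)}\qquad\text{whenever } m/\ell\to x\in(0,\infty).\tag{6}$$
In that case $\Delta/\ell\to1$ in probability.

**Lemma 5.** Fix $\delta\in(0,1/2)$. Suppose $0<d\le\sqrt{\log n}$ and $\ell\ge8/\delta$. Call $x$ a *hub* if $D_x\ge\delta\ell$. The following hold w.v.h.p., with constants that may depend on $\delta$.

1. Any two distinct vertices have at most $C$ common neighbours.
2. Every vertex has at most $C$ hubs within distance two.
3. Every $x$ satisfies $W_x:=\sum_{y\in N(x)}D_y\le C\min\{\ell(d+\sqrt\ell),\ d\ell+\log n\}$.
4. There are at most $n/\log^3n$ hubs.

*Proof.* (1) Some pair has $m$ common neighbours with probability at most $n^2(d^2/n)^m$.

(2) If $m$ hubs lie within distance two of a vertex, they lie in a tree with at most $2m+1$ vertices. At least $m\delta\ell/2-2m\ge m\delta\ell/4$ further edges meet this tree. For fixed $m$, the expected number of trees of this size is at most $n^{1+o(1)}$. By (4), the probability in question is at most $n^{1-m\delta/4+o(1)}$. Take $m$ large.

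(3) Condition on $N(x)$, where by (5) we may assume $D_x\le C_0\ell$. Then $W_x\le D_x+2X$, where $X$ counts the edges meeting $N(x)$ but not $x$. This is binomial with mean at most $C_0d\ell$. Let $C'\ge e^2C_0$ be large. For $t=C'(d\ell+\log n)$ we get $\mathbb P(X\ge t)\le n^{-C'}$. For $t=C'\ell(d+\sqrt\ell)$ we get
$$\mathbb P(X\ge t)\le\exp\Big(-C'\ell\big[\sqrt\ell+\log(1+\sqrt\ell/d)\big]\Big)\le n^{-C'/2},$$
because the square bracket is at least $\log(\ell/d)=L-\log L\ge L/2$.

(4) Let $s=\lceil n/\log^3n\rceil$. Any $s$ hubs meet at least $s\delta\ell/2$ edges. So $s$ hubs exist with probability at most
$$\binom ns\Big(\frac{2ed}{\delta\ell}\Big)^{s\delta\ell/2}\le\big(en^{-\delta/4}\log^3n\big)^s.\qquad∎$$

## 3. The series without logarithmic losses

Fix $\varepsilon\in(0,1)$ and define
$$\Omega_0=\{\|H\|\le(1-\varepsilon)d\},\qquad \Omega=\Omega_0\cap\{\bar d\ge(1-\varepsilon/4)d\}.$$

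**Lemma 6.** For $q\ge2$ there are $C$ and $d_0$, depending only on $\varepsilon$ and $q$, such that for $d\ge d_0$, every vertex $i$ and every $k\ge1$,
$$\big\|1_{\Omega_0}(H^k\mathbf 1)_i\big\|_q\le Cd^{-1/2}\big((1-\varepsilon/2)d\big)^k.$$

*Proof.* Fix $z\in\mathbb C$ with $|z|=(1-\varepsilon/2)d$, and put $\eta=\varepsilon d/2$. Let $H_m$ be the upper left $m\times m$ block of $H$, and let $E_m=\{\|H_m\|\le(1-\varepsilon)d\}$. Then $E_m\subset E_{m-1}$ and $E_n=\Omega_0$.

Set $R^{(m)}=(z-H_m)^{-1}$ on $E_m$ and $R^{(m)}=0$ otherwise, so that $\|R^{(m)}\|\le1/\eta$. Let $g^{(m)}=R^{(m)}\mathbf 1$. By symmetry, all coordinates of $g^{(m)}$ have the same $L^q$ norm. Call it $X_m$, and put $X_0=0$.

On $E_m$, the Schur complement formula gives
$$g^{(m)}_m=R^{(m)}_{mm}(1+S_m),\qquad S_m=\sum_{j<m}H_{mj}\,g^{(m-1)}_j.\tag{7}$$
The variables $H_{mj}$, $j<m$, are centred, mutually independent, and independent of $g^{(m-1)}$. They satisfy $\mathbb E|H_{mj}|^s\le p$ for $s\ge2$. Applying Rosenthal's inequality conditionally on $H_{m-1}$, and then Minkowski's inequality,
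$$\mathbb E|S_m|^q\le C\,\mathbb E\Big[\Big(p\sum_j|g_j^{(m-1)}|^2\Big)^{q/2}+p\sum_j|g_j^{(m-1)}|^q\Big]\le C(d^{q/2}+d)X_{m-1}^q.$$
So $\|S_m\|_q\le C\sqrt d\,X_{m-1}$, and (7) yields
$$X_m\le\eta^{-1}\big(1+C\sqrt d\,X_{m-1}\big).$$
For $d\ge d_0$ we have $C\sqrt d/\eta\le1/2$. By induction $X_m\le2/\eta$ for all $m$. In particular $\|S_n\|_q\le Cd^{-1/2}$.

On $\Omega_0$ we have $zR^{(n)}-I=R^{(n)}H$. The last column of $H$ has squared norm at most $D_n+d$, so $|zR^{(n)}_{nn}-1|\le\eta^{-1}\sqrt{D_n+d}$. Since $\|D_n\|_q\le Cd$ and $|zR_{nn}^{(n)}|\le2/\varepsilon$, equation (7) gives
$$\big\|1_{\Omega_0}\big(zg^{(n)}_n-1\big)\big\|_q\le Cd^{-1/2}.$$

Finally, on $\Omega_0$ we have $zg^{(n)}_n-1=\sum_{k\ge1}z^{-k}(H^k\mathbf 1)_n$. Thus $(H^k\mathbf 1)_n$ is the average of $z^k(zg_n^{(n)}-1)$ over the circle $|z|=(1-\varepsilon/2)d$. Minkowski's integral inequality and symmetry complete the proof. ∎

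**Proposition 7.** Let $Y=\lambda-\bar d$ and let $a$ be a median of $Y$. For $r\ge1$ there are $C$ and $d_0$, depending only on $\varepsilon$ and $r$, such that if $d\ge d_0$ and $\mathbb P(\Omega)\ge3/4$, then
$$\|(Y-a)1_\Omega\|_r+\|(Y-a)_-\|_r\le Cn^{-1/2}.$$

*Proof.* Put $q=\max\{8,3r+1\}$.

*Step 1: the eigenvector.* On $\Omega$ we have $\mu\ge\bar d\ge(1-\varepsilon/4)d>\|H\|$. By (1), $\mathbf 1+w$ is a top eigenvector, where $w=\sum_{k\ge1}\mu^{-k}H^k\mathbf 1$. Summing Lemma 6 over $k$ gives $\|1_\Omega w_i\|_q\le Cd^{-1/2}$. Since $q\ge8$, it follows that $\big\|1_\Omega|w|_8\big\|_q\le Cd^{-1/2}$.

By (1), the average entry of $\mathbf 1+w$ is $\mu/d\ge3/4$, so $|\mathbf 1+w|_2\ge3/4$. Hence the normalized eigenvector $f^*=(\mathbf 1+w)/|\mathbf 1+w|_2$ satisfies $|f^*-\mathbf 1|_8\le3|w|_8$.

For $s\ge1$ define
$$\mathcal F_s=\{f\in\mathbb R^n:\ |f|_2=1,\ |f-\mathbf 1|_8\le sd^{-1/2}\},\qquad Y_s=\max_{f\in\mathcal F_s}\frac1n\sum_{i,j}A_{ij}(f_if_j-1).$$
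We always have $Y_s\le Y$, with equality if $f^*\in\mathcal F_s$. By Markov's inequality,
$$\mathbb P(\Omega\cap\{Y\ne Y_s\})\le Cs^{-q}.\tag{8}$$

*Step 2: concentration of $Y_s$.* The set $\mathcal F_s$ is deterministic. Let $f=\mathbf 1+g$ attain $Y_s$. Replacing $A_{ij}$ by an independent copy $A'_{ij}$ lowers $Y_s$ by at most
$$\frac2n\,|A_{ij}-A_{ij}'|\,|g_i+g_j+g_ig_j|.$$
Since $|g_i|\le sn^{1/8}$, this is at most $6s^2n^{-3/4}$. Also $\mathbb E'(A_{ij}-A'_{ij})^2\le A_{ij}+p$. Therefore, with $D=(D_i)_{i\le n}$,
$$V_+\le\frac{12}{n^2}\sum_i(D_i+d)(g_i^2+g_i^4)\le\frac{12}n\,|D+d\mathbf 1|_2\,\big(|g|_4^2+|g|_8^4\big)\le\frac{24s^4}{nd}\,|D+d\mathbf 1|_2 .$$
The $L^q$ norm of $|D+d\mathbf 1|_2$ is at most $Cd$. So (T3) gives
$$\|Y_s-\mathbb EY_s\|_q\le Cs^2n^{-1/2},\qquad \mathbb P\big(\sqrt n\,|Y_s-\mathbb EY_s|>s^3\big)\le Cs^{-q}.\tag{9}$$

*Step 3: conclusion.* Let $s\ge s_0$, where $s_0$ is a large constant. By (8), (9) and $\mathbb P(\Omega)\ge3/4$, the event $\sqrt n|Y-\mathbb EY_s|\le s^3$ has probability greater than $1/2$. Hence $\sqrt n|a-\mathbb EY_s|\le s^3$. Using (8) and (9) again,
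$$\mathbb P\big(\Omega\cap\{\sqrt n\,|Y-a|>2s^3\}\big)\le Cs^{-q}\qquad(s\ge s_0).$$
As $q>3r$, this bounds $\|(Y-a)1_\Omega\|_r$. The bound on the negative part follows from $(Y-a)_-\le|Y_{s_0}-a|$ and (9). ∎

## 4. The norm of the centred matrix

To estimate $\mathbb P(\Omega)$ sharply we need $\|H\|$ with the correct leading constant. For Theorems 2 and 3 we also need an additive error.

**Proposition 8.** Let $0<d\le\sqrt{\log n}$ and $V_k=\{x:D_x\le k\}$. W.v.h.p., for every real $k\ge\ell/2$,
$$\|H_{V_k}\|\le\sqrt k+C\Big(1+\frac d{\sqrt k}\Big).$$

*Proof.* Given $K$, we choose a small $\delta$ and then a large $\ell_0\ge8/\delta$. If $\ell\le\ell_0$, then $\|H\|\le\Delta+d\le C$ by (5). So assume $\ell>\ell_0$, and work on the events of (5) and Lemma 5.

Let $T$ be the set of non-hubs. We claim that
$$\|H_T\|\le\sqrt\ell/4\le\sqrt k/2.\tag{10}$$
If $d\ge1$, delete all edges at hubs. Lemma 5(4) allows us to apply (T2), which gives $\|H_T\|\le C_K(\sqrt d+\sqrt{\delta\ell})$. If $d<1$, regard $G[T]$ as a subgraph of $G(n,1/n)$, where (T2) allows arbitrary deletions. This gives $\|H_T\|\le2+C_K(1+\sqrt{\delta\ell})$. Since $d/\ell\to0$, suitable $\delta$ and $\ell_0$ give (10) in both cases.

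Let $X$ be the set of hubs in $V_k$, so that $V_k=X\cup T$. Let $S$ be the set of vertices of $T$ adjacent to $X$. Let $B$ be the $T\times X$ block of $A$.

We have $|X\cup S|\le(\Delta+1)n/\log^3n\le n/d^2$. So every submatrix of $\mathbb EA$ with columns in $X\cup S$ has norm at most $p\sqrt{n\cdot n/d^2}=1$. Also $\|A_X\|\le C$ by Lemma 5(2). Hence
$$\|H_{V_k}-Q\|\le C,\qquad Q=\begin{pmatrix}0&B^{\mathsf T}\\ B&H_T\end{pmatrix}.$$

By Lemma 5(1) and (2), from each vertex $y$ there are at most $C$ walks of length two to hubs other than $y$. This has three consequences.

- The matrix $B^{\mathsf T}B$ has diagonal entries at most $k$ and off-diagonal row sums at most $C$. So $\|B\|^2\le k+C$.
- Every vertex of $S$ has at most $C$ neighbours in $S$. So $\|H_S\|\le C$.
- The matrix $A_TB$ has row sums at most $C$, and its column sums are at most $\max_xW_x$. So $\|A_TB\|^2\le Ck(d+\sqrt k)$ by Lemma 5(3).

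For a unit vector $w\in\mathbb R^X$, the vector $b=Bw$ is supported on $S$. Therefore
$$\|b\|^2\le k+C,\qquad|\langle b,H_Tb\rangle|\le Ck,\qquad\|H_Tb\|^2\le Ck(d+\sqrt k).\tag{11}$$

Let $z$ be an eigenvalue of $Q$ with $|z|\ge\sqrt k$. By (10), $\|(z-H_T)^{-1}\|\le2/\sqrt k$. So the eigenvector has the form $(w,(z-H_T)^{-1}Bw)$, and we may take $\|w\|=1$. With $b=Bw$, the eigenvalue equation gives
$$z=\langle b,(z-H_T)^{-1}b\rangle=\frac{\|b\|^2}z+\frac{\langle b,H_Tb\rangle}{z^2}+\frac{\langle H_Tb,(z-H_T)^{-1}H_Tb\rangle}{z^2}.$$
By (11), $|z|\le\sqrt k+C(1+d/\sqrt k)$. ∎

## 5. Proofs of Theorems 2 and 3

### Proof of Theorem 2

Every graph satisfies $\lambda\ge\max\{\bar d,\sqrt\Delta\}$. We first prove the upper bound w.v.h.p. for a single $p>0$.

W.v.h.p.,
$$\|H\|\le\max\{\bar d,\sqrt\Delta\}+C.\tag{12}$$
For $d\ge\sqrt{\log n}$ this follows from (2) and (3). For smaller $d$, use (2), (5) and Proposition 8 with $k=\max\{\Delta+1,d^2\}$. Since $\lambda\le\|H\|+d$, we may now assume $d\ge1$.

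Next, w.v.h.p.,
$$m_2\le Cd,\qquad m_4\le Cd^2.\tag{13}$$
For $d\ge\log n$ this follows from (3). Suppose $1\le d\le\log n$. Only walks that use each of their edges at least twice contribute to $\mathbb Em_j$, so $\mathbb Em_2\le d$ and $\mathbb Em_4\le C(d+d^2)$. The absolute row sums of $H$ are at most $\Delta+d$. So changing one edge changes $m_j$, for $j\le4$, by at most $C(\Delta+d+1)^3/n$. In (T3) we thus have $V\le C(\Delta+d+1)^7/n$. This gives $\|m_j-\mathbb Em_j\|_q\le C_qn^{-1/2}\log^4n$ for every $q$, and (13) follows.

By (13) and Cauchy–Schwarz, $|m_1|\le C\sqrt d$ and $|m_3|\le Cd^{3/2}$.

If $\mu\le\|H\|+1$, then (12) gives the desired bound. Otherwise (1) can be written as
$$\mu=d\Big(1+\frac{m_1}\mu+\frac{m_2}{\mu^2}+\frac{m_3}{\mu^3}+\frac{\langle H^2\mathbf e,(\mu-H)^{-1}H^2\mathbf e\rangle}{\mu^3}\Big).$$
The last numerator lies in $[0,m_4]$, and $\mu\ge\bar d\ge d/2$. Hence $\mu=d+dm_1/\mu+O(1)$. This gives $|\mu-d|\le C\sqrt d$, and then $dm_1/\mu=m_1+O(1)$. Since $d+m_1=\bar d+p$, we obtain $\lambda=\bar d+O(1)$.

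To treat all $p$ at once we use the grid argument of [HKM]. Take $K$ to be an integer and cut $[0,1]$ into $n^{K+5}$ equal cells. With probability at least $1-n^{-K-1}$, no cell contains two of the $U_{ij}$. Then every graph of the process occurs at a grid point. The asserted inequality depends only on the graph. A union bound over the grid, with failure probability $n^{-2K-7}$ at each point, finishes the proof. ∎

### Proof of Theorem 3

Let $\varphi(p)=\max\{np,\sqrt{\kappa(p)}\}$ and $p_*=\sqrt{\log n}/n$. The Dvoretzky–Kiefer–Wolfowitz inequality gives
$$\mathbb P\Big(\sup_p|\bar d_p-(n-1)p|>t\Big)\le2e^{-t^2}.\tag{14}$$

*The range $p\ge p_*$.* Here $\kappa(p)\le(np)^2$ by the Chernoff bound. Apply (3) with $\delta=1/4$ at the points $\min\{2^jp_*,1\}$. By monotonicity, w.v.h.p. $\Delta_p\le(np)^2$ for all $p\ge p_*$.

*The range $p\le p_*$.* We claim that
$$\mathbb P\Big(\sup_{p\le p_*}\big|\sqrt{\Delta_p}-\sqrt{\kappa(p)}\big|>t\Big)\le Ce^{-ct^2}\qquad(t\ge1).\tag{15}$$
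Lemma 4 gives $\pi_{\lfloor8d\rfloor}\ge16^{-8d}e^{-2d}\ge1/n$, so $\kappa(p)+1>8d$.

Let $I_k=\{p\le p_*:\kappa(p)=k\}$. For $p\in I_k$ we have $n\pi_k\ge1>n\pi_{k+1}$, and $\pi_m\le\pi_{m-1}/4$ whenever $m\ge(k+1)/2$. By Lemma 4, for integers $j$,
$$\mathbb P(\Delta_p\ge k+1+j)\le4^{-j}\quad(j\ge0),\qquad \mathbb P(\Delta_p<k-j)\le4k\cdot4^{-j}\quad(0\le j\le k/2).$$
Each of these two families of events is nested in $p$. So the same bounds hold for their unions over $p\in I_k$.

If $\sqrt{\Delta_p}>\sqrt k+t$, the first event occurs with $j=\lfloor2t\sqrt k+t^2\rfloor$. If $\sqrt{\Delta_p}<\sqrt k-t$, then $\sqrt k>t$ and the second event occurs with $j=\lfloor t\sqrt k/2\rfloor$. In both cases $j\ge(t^2+\sqrt k)/4-1$. Summing over $k$ proves (15).

*Conclusion.* Combining the two ranges with (14) and Theorem 2,
$$\mathbb P\Big(\sup_p|\lambda_p-\varphi(p)|>t\Big)\le Ce^{-ct^2}+C/n.$$
The supremum is at most $n$, so its expectation is bounded. Hence $|\mathbb E\lambda_p-\varphi(p)|\le C$ for all $p$. Writing $\Xi=\sup_p|\lambda_p-\mathbb E\lambda_p|$, we get $\mathbb P(\Xi>t)\le Ce^{-ct^2}+C/n$.

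To remove the term $C/n$, choose $0=p_0<\dots<p_{n-1}=1$ with $\mathbb E\lambda_{p_j}=j$. Since $\lambda_p$ is nondecreasing, $\Xi\le1+\max_j|\lambda_{p_j}-j|$. So (T1) gives $\mathbb P(\Xi>t)\le Cne^{-ct^2}$. As $\min\{1/n,\,ne^{-ct^2}\}\le e^{-ct^2/2}$, the theorem follows. ∎

## 6. Proof of Theorem 1(a), (c) and (d)

If $\gamma<\infty$, then eventually $d\le\sqrt{\log n}$, and the assumption $d\ge n^{-o(1)}$ gives $\ell\to\infty$. Moreover,
$$d^2/\ell\to\gamma/2.\tag{16}$$
Indeed, $d^2/\ell=\gamma_nL/\log\log n$. If $\gamma>0$, then $L\sim\frac12\log\log n$. If $\gamma=0$, use $L\le\log\log n$ when $d\ge1$, and $d^2/\ell\le1/\ell$ when $d<1$.

**The probability of $\Omega$.** Let $2<b<\gamma\le\infty$. We claim that for some $\varepsilon>0$ and all large $n$,
$$\mathbb P(\Omega^c)\le n^{1-b/2}.\tag{17}$$
For those $n$ with $d\ge\sqrt{\log n}$, this follows from (2) and (3).

For the other $n$, we have $d^2/\ell\sim\gamma_n/2$ as above. Choose $b<b'<b''<\gamma$ and put $k=b'\ell/2$, so that eventually $k\le(b'/b'')d^2$. By (4), $\mathbb P(\Delta>k)\le n^{1-b'/2+o(1)}$. If $\Delta\le k$ and the event of Proposition 8 holds, then $\|H\|\le(\sqrt{b'/b''}+o(1))d$. Together with (2), this proves (17).

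**The Gaussian limit and upper bounds.** Let $\gamma>2$, and decompose
$$\lambda-(n-1)p-a=\xi+(Y-a),\qquad\xi=\bar d-(n-1)p.\tag{18}$$
The variable $n\xi/2$ is a centred binomial whose variance tends to infinity, and $\operatorname{Var}\xi\sim\sigma^2$. So $\xi/\sigma\Rightarrow Z$, with convergence of all absolute moments.

By Proposition 7 and (17), $Y-a=O_{\mathbb P}(n^{-1/2})$. Our assumptions give $n^{-1/2}=o(\sigma)$. Hence the left side of (18), divided by $\sigma$, converges in law to $Z$. It follows that $M=(n-1)p+a+o(\sigma)$. This proves (a).

By (T1) and (14), every moment of $Y-a$ is bounded. Use Proposition 7 on $\Omega$, and Hölder's inequality with (17) on $\Omega^c$. Since $b<\gamma$ is arbitrary in (17), we obtain
$$\mathbb E|Y-a|^r\le C\big(n^{-r/2}+n^{1-b/2}\big)\qquad\text{for all fixed }r>0\text{ and }b<\gamma.\tag{19}$$

If $\gamma>r+2$, then (19) is $o(\sigma^r)$, and (18) gives $\mathbb E|\lambda-M|^r\sim\sigma^r\mathbb E|Z|^r$. Taking $r=1$ also shows that $\mathbb E\lambda-M=o(\sigma)$ for $\gamma>3$, which proves the first assertion of (d). Taking $r=2$ then gives $\operatorname{Var}\lambda\sim\sigma^2$ for $\gamma>4$.

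For $2<\gamma<\infty$ we have $\sigma=n^{-1/2+o(1)}$, so (18) and (19) give the upper bound in the displayed formula of (c). For $\gamma\le2$ that upper bound follows from (T1).

**Lower bounds.** Let $\gamma<\infty$ and $x=\max\{1,\gamma/2\}$. Theorem 2, (2), (16) and $\Delta/\ell\to1$ show that $M^2\sim x\ell$. Put $m=\lceil(M+1)^2\rceil$. Since $\lambda\ge\sqrt\Delta$, Lemma 4 and (6) give
$$\mathbb P(\lambda\ge M+1)\ge\mathbb P(\Delta\ge m)\ge n^{1-x+o(1)}=n^{-(\gamma-2)_+/2+o(1)}.\tag{20}$$
For $\gamma>2$, part (a) also gives $\mathbb E|\lambda-M|^r\ge c\sigma^r$. These two bounds prove the displayed formula of (c). The variance statement for $\gamma<4$ follows from
$$\operatorname{Var}\lambda\le\mathbb E(\lambda-M)^2\le2\operatorname{Var}\lambda.$$

Finally, let $2<\gamma<3$. By (20), $\mathbb E(\lambda-M)_+\ge n^{1-\gamma/2+o(1)}\gg\sigma$. By (18) and the bound on $(Y-a)_-$ in Proposition 7, $\mathbb E(\lambda-M)_-=O(\sigma)$. Hence $(\mathbb E\lambda-M)/\sigma\to\infty$. With (a), this completes the proof of (d). ∎

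## 7. Proof of Theorem 1(b)

Assume $\gamma<2$ and $d\ge\log\log n$, so that $d\ell\ge\log n$. We couple $G$ with a graph of the same law, with top eigenvalue $\tilde\lambda$, so that
$$\mathbb P(\tilde\lambda>\lambda+\ell^{-3/2})\ge c>0.\tag{21}$$
This implies $\mathbb P(\lambda\notin I)\ge c/2$ for every interval $I$ of length $\ell^{-3/2}$. Since $\sigma=o(\ell^{-3/2})$, part (b) follows.

**Step 1: typical properties.** Fix $\theta<1$ with $\theta>\max\{1/2,\gamma/2\}$. Let $U=V_{\theta\ell}$, and call the vertices outside $U$ *big*. Put $R=\lceil(\log\log n)^2\rceil$. With probability $1-o(1)$, the conclusions of Lemma 5 hold with $\delta=1/4$, and so do the following.

(i) $\Delta\sim\ell$ and $\lambda\sim\sqrt\ell$.

(ii) Distinct big vertices are at distance greater than $2R+1$.

(iii) $\|A_U\|\le\rho(\lambda-1)$ for a constant $\rho<1$.

Property (i) follows from (6), (16) and Theorem 2.

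For (ii), the expected number of paths of length at most $2R+1$ is $n^{1+o(1)}$. If both ends of a path are big, at least $2\theta\ell-3$ further edges meet them. By (4), property (ii) fails with probability at most $n^{1-2\theta+o(1)}$.

For (iii), let $H'$ be $H_U$ extended by zeros to an $n\times n$ matrix. Proposition 8 gives $\|H'\|\le\sqrt{\theta\ell}+C$. By (13) and Lemma 5(4),
$$\|H'\mathbf e\|\le\|H\mathbf e\|+(\Delta+d)(\log n)^{-3/2}=o(\sqrt\ell).$$
Splitting a unit vector along $\mathbf e$ and $\mathbf e^\perp$ shows that the top eigenvalue of $H'+d\,\mathbf e\mathbf e^{\mathsf T}$ is at most
$$\max\{d,\|H'\|\}+2\|H'\mathbf e\|\le(1+o(1))\sqrt{\theta\ell}.$$
The nonnegative matrix $A_U+pI$ is a principal submatrix of this matrix, so (iii) follows.

From now on, fix a graph $G$ with these properties.

**Step 2: a localized test vector.** Let $v$ be a unit top eigenvector, and let $v_{\rm big}$ be its restriction to the big vertices. On $U$, the eigenvalue equation gives
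$$v=\sum_{j\ge0}\lambda^{-j-1}A_U^jAv_{\rm big}.$$
The $j$th term has norm at most $\rho^j$ and is supported within distance $j+1$ of the big vertices. So the part of $v$ outside the balls of radius $R$ around the big vertices has norm $O(\rho^R)$.

By (ii), these balls are disjoint and there are no edges between them. Hence one ball $\mathcal B$, with centre $x$, has top eigenvalue
$$\lambda'\ge\lambda-O(\lambda\rho^R)=\lambda-o(\ell^{-3/2}).$$

Let $u\ge0$ be its unit top eigenvector, extended by zero. Let $A_1$ be the adjacency matrix of $\mathcal B\setminus\{x\}$, and let $b$ be the indicator of $N(x)$. Then $\|A_1\|\le\rho\lambda'$ and $\|b\|\le\lambda'$. Away from $x$,
$$u=u_x\sum_{j\ge0}(\lambda')^{-j-1}A_1^jb.$$
It follows that $1\le u_x(1+(1-\rho)^{-1})$. Hence $u_y\ge u_x/\lambda'\ge c_0\ell^{-1/2}$ for all $y\in N(x)$, with a constant $c_0>0$.

Let $u^\circ$ be the restriction of $u$ to the complement of $\{x\}\cup N(x)$. By Lemma 5(1) and (3), $\|A_1b\|^2\le CW_x\le Cd\ell$. Therefore
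$$\|u^\circ\|^2\le C(\lambda')^{-4}\|A_1b\|^2\le Cd/\ell.$$

**Step 3: resampling.** Resample each pair of vertices independently with probability $\tau=1/(d\ell)$, and let $\tilde A$ be the new adjacency matrix. Unconditionally, it has the same law as $A$. Fix an integer $J$. Given $G$, the following three events concern disjoint sets of pairs, so they are independent.

- *No edge meeting $N(x)$ is deleted.* There are at most $Cd\ell$ such edges, so the probability is bounded away from zero.
- *Deletions of other edges lower $\langle u,Au\rangle$ by at most $2C_1\ell^{-3/2}$.* The expected loss is at most $\tau\lambda\|u^\circ\|^2\le C_1\ell^{-3/2}$, for a constant $C_1$. So the probability is at least $1/2$.
- *At least $J$ vertices outside $\mathcal B$ gain a neighbour in $N(x)$.* Since $|\mathcal B|=n^{o(1)}$, the number of such vertices is binomial with $(1-o(1))n$ trials and mean $(1+o(1))D_x/\ell\in[1/2,2]$. So the probability is at least some $c_J>0$.

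Suppose all three events occur. Let $w$ be the normalized indicator of $J$ of these outside vertices. Then $w\perp u$, and
$$\langle u,\tilde Au\rangle\ge\lambda-(2C_1+1)\ell^{-3/2},\qquad\langle u,\tilde Aw\rangle\ge c_0\sqrt{J/\ell},\qquad\langle w,\tilde Aw\rangle\ge0.$$
The matrix $\tilde\lambda I-\tilde A$ is positive semidefinite, so Cauchy–Schwarz gives
$$\tilde\lambda\,\big(\tilde\lambda-\langle u,\tilde Au\rangle\big)\ge c_0^2J/\ell.$$
If $\tilde\lambda\le\lambda+\ell^{-3/2}$, the left side is at most $(4C_1+4)/\ell$. This is impossible once $J>(4C_1+4)/c_0^2$. With such a $J$, (21) holds. ∎
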